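# Recovering fields of algebraic numbers from the Weil height

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\overline{\mathbb Q}\subset\mathbb C$ be the field of algebraic numbers, $\mu$ its group of roots of unity, and $G=\mathrm{Gal}(\overline{\mathbb Q}|\mathbb Q)$. The absolute logarithmic Weil height $h$ defines a metric $h(\alpha/\beta)$ on $V=\overline{\mathbb Q}^\times/\mu$. We write the $\mathbb Q$-vector space $V$ additively and denote the class of $\alpha$ by $[\alpha]$. A subfield $F\subset\overline{\mathbb Q}$, of finite or infinite degree, gives a subspace $V_F=F^\times\otimes\mathbb Q$.

Translations, the map $-1$ and the elements of $G$ are isometries of $V$. We settle whether there are others, and whether the metric space $V_F$ determines the field $F$.

Let $F^+$ be the largest totally real subfield of $F$, and $F^{\rm cm}$ the largest subfield which is totally real or CM. Let $S_F$ be the space of finite places of $F^+$ having two extensions to $F^{\rm cm}$. Call $B\subset S_F$ *admissible* if it is open and closed in $S_F$ and each of its points has exactly two extensions to $F$. Interchanging these two extensions over every point of $B$ defines an isometric involution $s_B$ of $V_F$, constructed in Section 3. For $F=\mathbb Q(i)$, it replaces the Gaussian primes over a chosen set of split primes by their conjugates.

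**Theorem.**

(1) *Every isometry of $V$ onto itself is $x\mapsto a\pm\sigma x$, with unique $a\in V$, sign, and $\sigma\in G$. Every endomorphism of the group $\overline{\mathbb Q}^\times$ which preserves the Mahler measure is $\alpha\mapsto\sigma(\alpha)^{\pm1}$ with $\sigma\in G$.*

(2) *Let $F,F'\subset\overline{\mathbb Q}$, and suppose that $F$ is not a CM field of infinite degree. Then the isometries of $V_F$ onto $V_{F'}$ are exactly the maps*
$$x\mapsto a\pm\iota(s_Bx),$$
*where $a\in V_{F'}$, $\iota:F\to F'$ is a field isomorphism, and $B$ is admissible. Every isometry of $F^\times/\mu(F)$ onto $F'^\times/\mu(F')$ is the restriction of such a map. In particular, either metric space determines $F$ up to isomorphism.*

(3) *If $F$ is a CM field, then $V_F$ and $V_{F'}$ are isometric if and only if $F'$ is CM and some isomorphism $F^+\to F'^+$ carries $S_F$ onto $S_{F'}$. In infinite degree this can happen with $F\not\cong F'$.*

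(4) *The following conditions on $F$ are equivalent:*

(i) *Every height preserving homomorphism $V_F\to V$ is $\pm\sigma$ for a field embedding $\sigma:F\to\overline{\mathbb Q}$.*

(ii) *The finite places of $F^+$ over which $F$ has more places than $F^{\rm cm}$ are dense among all finite places of $F^+$.*

*They hold for $F=\overline{\mathbb Q}$.*

**Remarks.**

1) The closest earlier work is that of Allcock–Vaaler [A–V], who identified the completion of $V$ with a hyperplane in an $L^1$-space. Fili–Miner [F–M] and Grizzard–Vaaler [G–V] study the isometric action of $G$ and the subspaces $V_F$. The questions above arise from this work, although we have not seen them stated as conjectures, and we know of no earlier answer. Every measure preserving transformation of the space of places acts on the completion. The rigidity in (1) therefore comes from the countable subspace $V$.

2) Number fields are determined by their absolute Galois groups, by Neukirch [N] and Uchida [U]. They are also determined by their multiplicative groups together with the principal units at the finite places, by Hoshi [Ho]; see Bruce–Takeishi [B–T] for an adelic variant. These multiplicative results take congruences as part of the data. Here neither congruences nor places are given, and the group law is not given either.

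3) The archimedean places are essential. For $\mathbb F_q(t)$, every degree preserving permutation of the places induces a height preserving automorphism of $\mathbb F_q(t)^\times/\mathbb F_q^\times$.

*Outline of the proof*

As in Neukirch's method, a local theory precedes the global one. The height is piecewise linear on finite dimensional subspaces, and its corners reveal the places up to scalars. The six exponentials theorem fixes the scalars at the archimedean places. An archimedean place gives the sum of an embedding and its complex conjugate. Using a completely split prime, we show that the resulting pairs of embeddings have a common member. The remaining error takes values among the numbers all of whose conjugates have absolute value one, and the finite places determine it.

*Plan of the paper*

Section 1 contains the local theory. Section 2 constructs the field embedding, Section 3 computes the error term, and Section 4 deduces the Theorem.

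## 1. Local theory

### A) *Places and embeddings*

Let $Y_F$ be the set of absolute values of $F$ extending the usual absolute value of $\mathbb Q$ or a normalized $p$-adic one, and put $Y=Y_{\overline{\mathbb Q}}$. The space $Y_F$ is the inverse limit of the discrete sets $Y_K$, where $K\subset F$ runs over the number fields. The fibre over a place $u\mid p$ of $K$, with $p\le\infty$, is compact and open. Giving it mass $[K_u:\mathbb Q_p]/[K:\mathbb Q]$ defines a measure $\lambda$, see [A–V].

Restriction to a subfield preserves $\lambda$. It is an open map, because $Y_F$ is the quotient of $Y$ by $\mathrm{Gal}(\overline{\mathbb Q}|F)$.

A place $v$ gives a $\mathbb Q$-linear form $\ell_v:V_F\to\mathbb R$, with $\ell_v[\alpha]=\log|\alpha|_v$. By the product formula,
$$\|x\|:=\int_{Y_F}|\ell_v(x)|\,d\lambda(v)=2h(x).$$
By Kronecker's theorem, $x=0$ if all $\ell_v(x)$ vanish. For $w\in Y$ and an embedding $\sigma:F\to\overline{\mathbb Q}$, we denote the induced place of $F$ by $w\sigma$. We also write $\sigma$ for the induced map $V_F\to V$, so that $\ell_{w\sigma}=\ell_w\sigma$.

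Call a form $V_F\to\mathbb R$ *local* if it is a real multiple, possibly zero, of some $\ell_v$.

**Fact 1.1.**

1) The forms $\ell_v$, for $v\in Y_F$, are linearly independent over $\mathbb R$.

2) Let $f,f'$ be local forms with $f+f'=\ell_v+\ell_{v'}$. If $v\ne v'$, then $\{f,f'\}=\{\ell_v,\ell_{v'}\}$. If $v=v'$, then $f$ and $f'$ are multiples of $\ell_v$.

3) Given distinct embeddings $\sigma_1,\dots,\sigma_n$ of $F$, there is a finite place $w\in Y$ for which the $w\sigma_i$ are distinct. Hence the maps $\sigma_i:V_F\to V$ are linearly independent over $\mathbb Q$.

*Proof.* Assertion 1) follows from weak approximation, and 2) follows from 1). For 3), choose a number field $K\subset F$ on which the $\sigma_i$ are distinct. Let $w$ lie over a prime $p$ which splits completely in $K$. Then $\sigma\mapsto w\sigma$ is a bijection from the embeddings of $K$ to its places over $p$. ∎

The group $G$ acts on $V$ with open stabilizers. For a subfield $E$, let $A_E$ be the operator of averaging over $\mathrm{Gal}(\overline{\mathbb Q}|E)$. It is a normalized norm map, so it projects $V$ onto $V_E$, and $V_E$ is the space of invariants. By Fact 1.1, 3), the subspace $V_E\subset V$ determines $E$.

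If $E\subset F$ and a place $u$ of $E$ has only one extension $v$ to $F$, then
$$\ell_u(A_Ex)=\ell_v(x)\qquad(x\in V_F).\tag{1.1}$$
Indeed, if $w\in Y$ lies over $v$, then $wg$ lies over $v$ for every $g\in\mathrm{Gal}(\overline{\mathbb Q}|E)$.

Let $\rho_0\in G$ be complex conjugation, $\mathcal C$ its conjugacy class, and $\infty\in Y$ the usual absolute value of $\mathbb C$. Since $\alpha\rho_0(\alpha)=|\alpha|^2$, we have
$$\ell_\infty(y)=0\iff(1+\rho_0)y=0\qquad(y\in V).\tag{1.2}$$
The subspace killed by all archimedean forms is therefore
$$W=\{y\in V\mid \rho y=-y\text{ for all }\rho\in\mathcal C\}.$$

Let $\mathbb Q^{\rm cm}$ be the field on which all $\rho\in\mathcal C$ agree, and denote their common restriction by a bar. This field is Galois over $\mathbb Q$, and its subfields are exactly the totally real and the CM fields. Thus $F^{\rm cm}=F\cap\mathbb Q^{\rm cm}$, and $W_F:=W\cap V_F$ lies in $V_{F^{\rm cm}}$.

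**Fact 1.2.** Let $E\subset\mathbb Q^{\rm cm}$. The map $y\mapsto(u\mapsto\ell_u(y))$ identifies $W_E$ with the space of functions $f$ on the finite places of $E$ such that:

i) $f$ is locally constant and compactly supported;

ii) $f(\bar u)=-f(u)$, and $f(u)\in\mathbb Q\log p$ for $u\mid p$.

In particular, $W_E\neq0$ if and only if $E$ is CM.

*Proof.* Injectivity is Kronecker's theorem. A function with i) and ii) comes from a number field $K\subset E$. By finiteness of the class group, it is $u\mapsto\ell_u(z)$ for some $z\in V_K$. Take $y=(z-\bar z)/2$. For the last assertion, note that a CM field has finite places with $u\neq\bar u$. ∎

### B) *Recovering the group law*

The following is Väisälä's proof [V] of the Mazur–Ulam theorem, which needs no divisibility.

**Lemma 1.3.** *Let $\Gamma,\Gamma'\subset V$ be subgroups, and $f:\Gamma\to\Gamma'$ a surjective isometry with $f(0)=0$. Then $f$ is additive.*

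*Proof.* Let $a,b,z\in\Gamma$ satisfy $a+b=2z$. Let $\mathcal G$ be the group of surjective isometries of $\Gamma$ fixing $a$ and $b$. For $g\in\mathcal G$ we have $\|gz-z\|\le2\|a-z\|$.

Put $r(x)=a+b-x$. If $g\in\mathcal G$, then $g^*=rg^{-1}rg\in\mathcal G$, and
$$\|g^*z-z\|=\|rgz-gz\|=2\|gz-z\|.$$
Since these numbers are bounded, every element of $\mathcal G$ fixes $z$.

Now put $r'(y)=f(a)+f(b)-y$. Then $rf^{-1}r'f\in\mathcal G$, which gives $2f(z)=f(a)+f(b)$. Apply this to $(a,b,z)=(2x,0,x)$ and then to $(2x,2y,x+y)$. ∎

### C) *Recovering the places*

A *similarity of ratio* $\kappa>0$ is a $\mathbb Q$-linear map $\varphi:V_F\to V$ with $\|\varphi x\|=\kappa\|x\|$. The next proposition is an elementary case of the equimeasurability principle for $L^p$-isometries, see Rudin [R] and Hardin [Ha].

**Proposition 1.4.** *Let $\varphi$ be a similarity of ratio $\kappa$.*

(1) *For every $w\in Y$, the form $\ell_w\varphi$ is local.*

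(2) *For every $v\in Y_F$, some $\ell_w\varphi$ is a nonzero multiple of $\ell_v$.*

(3) *Let $Z$ be the set of $w$ for which $\ell_w\varphi$ is a nonzero multiple of an archimedean $\ell_v$. Then $\int_Z|\ell_w\varphi[2]|\,d\lambda=\kappa\log2$.*

*Proof.* Let $U\subset V_F$ be finite dimensional, and extend all forms to $U_{\mathbb R}=U\otimes\mathbb R$. The map $v\mapsto\ell_v|_U$ has finitely many nonzero values. Each is taken on a compact open set of positive measure. Grouping them by their kernels gives a finite sum
$$\int|\ell_v|\,d\lambda=\sum_HN_H,$$
where $N_H$ is the absolute value of a linear form whose kernel is the hyperplane $H\subset U_{\mathbb R}$. Similarly, $\int|\ell_w\varphi|\,d\lambda=\sum_HN'_H$.

We have $\sum N'_H=\kappa\sum N_H$ on $U$, hence on $U_{\mathbb R}$ by continuity. At a point lying on $H$ and on none of the other hyperplanes, only the term indexed by $H$ fails to be differentiable. The jump of the derivative determines that term. So the same hyperplanes occur in both sums, and
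$$N'_H=\kappa N_H.\tag{1.3}$$

To (1) and (2): Suppose that $f=\ell_w\varphi$ has $f(x_0)\ne0$. For $U\ni x_0$, let $C_U$ be the set of $v$ such that $\ell_v|_U$ is a nonzero multiple of $f|_U$. These sets are compact, nonempty by (1.3), and decrease as $U$ grows. For $v$ in their intersection, $\ell_v$ is proportional to $f$. This proves (1). Exchanging the two families of forms proves (2).

To (3): Let $U$ be spanned by $[2]$ and $[3]$. A nonzero form $\ell_v|_U$ has irrational kernel exactly when $v$ is archimedean. Sum (1.3) over the irrational $H$, use (1), and evaluate at $[2]$. ∎

## 2. From places to an embedding

### A) *The archimedean scalars*

We use the following case of the six exponentials theorem, see Lang [L], Ch. II, §1:

*If $r\in\mathbb R$ and $2^r,3^r,5^r$ are algebraic, then $r\in\mathbb Q$.*

Mochizuki [M], §6, uses the six exponentials theorem for a similar purpose, to control a real scaling of arithmetic divisors.

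**Proposition 2.1.** *Let $\varphi$ be a similarity of ratio $\kappa$. There is $r\in\mathbb Q$ with $|r|=\kappa$ such that, for every archimedean $w\in Y$, one has $\ell_w\varphi=r\ell_v$ with $v$ archimedean. Every archimedean $v\in Y_F$ occurs.*

*Proof.* The set $Z$ of Proposition 1.4 is nonempty. It consists of archimedean places, since $\ell_w(V)\subset\mathbb Q\log p$ when $w$ lies over a prime $p$.

Let $w\in Z$, and write $\ell_w\varphi=r_w\ell_v$. The exponential of every value of $\ell_w$ is algebraic. Thus $q^{r_w}$ is algebraic for each prime $q$, and $r_w\in\mathbb Q^\times$.

Write $\ell_w=\ell_\infty g$ with $g\in G$. The element $y=g\varphi[q]-r_w[q]$ has $\ell_\infty(y)=0$. By (1.2), $A_{\mathbb Q}y=0$, that is,
$$A_{\mathbb Q}\varphi[q]=r_w[q].$$
Hence $r=r_w$ does not depend on $w\in Z$.

Suppose that an archimedean $w$ lies outside $Z$. Then the local form $\ell_w\varphi$ kills $[q]$ for some prime $q$. The same argument gives $A_{\mathbb Q}\varphi[q]=0$, contradicting $r\ne0$. So $Z$ is the set of all archimedean places, which has measure one. Proposition 1.4, (3) gives $|r|=\kappa$, and Proposition 1.4, (2) gives the last assertion. ∎

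Call $\varphi$ *normalized* if $r=1$. Every similarity is a rational multiple of a normalized one.

### B) *Pairs of conjugate embeddings*

**Definition/Remark 2.2.** Let $\varphi$ be normalized, and let $\rho=g^{-1}\rho_0g\in\mathcal C$. By Proposition 2.1, $\ell_\infty g\varphi=\ell_\infty\tau$ for some embedding $\tau$ of $F$. Putting $\sigma=g^{-1}\tau$, we obtain from (1.2)
$$(1+\rho)\varphi=\sigma+\rho\sigma.\tag{2.1}$$
By Fact 1.1, 3), the set $e(\rho)=\{\sigma,\rho\sigma\}$ depends only on $\rho$ and $\varphi$. It consists of all the embeddings satisfying (2.1).

If $F$ is not totally real, then some $e(\rho)$ has two elements, because every complex place of $F$ occurs in Proposition 2.1.

Think of the sets $e(\rho)$ as edges of a graph on the embeddings. The next step recovers a vertex from its edges, as in Whitney's theorem on line graphs [Wh].

**Proposition 2.3.** *Let $\varphi$ be normalized. There is an embedding $\sigma:F\to\overline{\mathbb Q}$ such that $\varphi-\sigma$ takes values in $W$. It is unique unless $F$ is CM.*

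*Proof.* The condition on $\sigma$ says exactly that $\sigma\in e(\rho)$ for all $\rho\in\mathcal C$.

Suppose first that $F$ is totally real. Then (2.1) reads $(1+\rho)\varphi=2\sigma_\rho$. Let $T$ be the field of all totally real numbers. Since $\rho$ fixes $T$, applying $A_T$ gives $\sigma_\rho=A_T\varphi$. This is independent of $\rho$.

Otherwise, fix $\rho_1$ with $\#e(\rho_1)=2$, and let $\rho_2,\dots,\rho_n\in\mathcal C$ be arbitrary. By Fact 1.1, 3), choose a finite place $w$ which separates all the embeddings in $e(\rho_1)\cup\dots\cup e(\rho_n)$. For $\sigma_i\in e(\rho_i)$, equation (2.1) gives
$$\ell_w\varphi+\ell_{w\rho_i}\varphi=\ell_{w\sigma_i}+\ell_{w\rho_i\sigma_i}.$$
Both forms on the left are local, so Fact 1.1, 2) applies. For $i=1$ it shows that $\ell_w\varphi=\ell_{w\sigma}$ for some $\sigma\in e(\rho_1)$. For the other $i$ it shows that this nonzero form is a multiple of $\ell_{w\tau}$ for some $\tau\in e(\rho_i)$. The choice of $w$ forces $\tau=\sigma$.

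Thus every finite subfamily of the $e(\rho)$ has a common point in the finite set $e(\rho_1)$. Hence the whole family has one.

Finally, suppose that $\sigma\ne\sigma'$ both lie in every $e(\rho)$. Then $\rho\sigma=\sigma'$ for all $\rho\in\mathcal C$, so $\sigma(F)$ is CM. ∎

## 3. The error term

Replacing $F$ by $\sigma(F)$, we now study similarities $\varphi=\mathrm{id}+\chi$ with $\chi:V_F\to W$.

### A) *Its support*

**Fact 3.1.** A place $v$ of $F$ and a place $u$ of $\mathbb Q^{\rm cm}$ which agree on $F^{\rm cm}$ have a common extension to $\overline{\mathbb Q}$.

Indeed, $\mathrm{Gal}(\overline{\mathbb Q}|F)$ surjects onto $\mathrm{Gal}(\mathbb Q^{\rm cm}|F^{\rm cm})$. The latter group is transitive on the places over a given place of $F^{\rm cm}$.

**Proposition 3.2.** *Let $u$ be a finite place of $\mathbb Q^{\rm cm}$ with $\ell_u\chi\ne0$. Then the restrictions of $u$ and $\bar u$ to $F^{\rm cm}$ have unique extensions $v$ and $v'$ to $F$. Moreover, one of the following holds:*

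a) *$v\ne v'$ and $\ell_u\chi=\ell_{v'}-\ell_v$.*

b) *$v=v'$ and $\ell_u\chi$ is a multiple of $\ell_v$.*

*Proof.* Put $f=\ell_u\chi$, so that $\ell_{\bar u}\chi=-f$. Let $v,v'$ be any extensions to $F$ of the two restrictions. By Fact 3.1, both $\ell_v+f$ and $\ell_{v'}-f$ have the form $\ell_w\varphi$. They are therefore local, and their sum is $\ell_v+\ell_{v'}$.

Since $f\neq0$, Fact 1.1, 2) gives a) or b). In either case $f$ determines the ordered pair $(v,v')$. As the extensions were arbitrary, they are unique. ∎

### B) *The involutions $s_B$*

For an admissible set $B$, let $\theta_B$ be the involution of $Y_F$ which interchanges the two places over each point of $B$ and fixes all other places.

**Proposition 3.3.**

(1) *There is a unique linear map $s_B:V_F\to V_F$ with $\ell_vs_B=\ell_{\theta_Bv}$ for all $v$. It is an isometric involution, and $s_B-\mathrm{id}$ takes values in $W_F$.*

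(2) *Every similarity $\mathrm{id}+\chi$ with $\chi(V_F)\subset W_F$ is $s_B$ for a unique admissible $B$.*

*Proof.* Throughout, $u$ denotes a finite place of $F^{\rm cm}$.

To (1): Given $x\in V_F$, put $y=A_{F^{\rm cm}}x$. Define $f(u)=\ell_u(\bar y-y)$ if $u$ lies over $B$, and $f(u)=0$ otherwise. The function $u\mapsto\ell_u(\bar y-y)$ has compact open support lying over $S_F$, and there the characteristic function of $B$ is locally constant. Hence $f$ satisfies the conditions of Fact 1.2 and defines an element $\chi(x)\in W_F$.

Put $s_Bx=x+\chi(x)$. By (1.1), we have $\ell_vs_B=\ell_{\theta_Bv}$. Kronecker's theorem gives uniqueness and $s_B^2=\mathrm{id}$.

The integrands of $\|x\|$ and $\|s_Bx\|$ agree away from $B$. Over $B$ they are $|\ell_u(y)|$ and $|\ell_{\bar u}(y)|$. Since conjugation preserves $\lambda$, the two norms are equal.

To (2): The form $\ell_u\chi$ is now defined for places $u$ of $F^{\rm cm}$, and it vanishes if $u=\bar u$. Let $B$ be the set of places of $F^+$ lying under some $u$ with $\ell_u\chi\ne0$. Then $B$ is open and contained in $S_F$. By Proposition 3.2, each point of $B$ has exactly two extensions to $F$, and case a) holds there.

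Let $u$ lie over $S_F\setminus B$. Choose $y\in V_{F^{\rm cm}}$ with $\ell_u(y)\ne\ell_{\bar u}(y)$. This inequality and the equality $\ell_u\chi(y)=0$ persist near $u$, and together they exclude case a). So $B$ is closed in $S_F$, hence admissible.

Finally, $\ell_v(\mathrm{id}+\chi)=\ell_{\theta_Bv}$ for all $v$. This identifies the map with $s_B$ and determines $B$. ∎

## 4. Proof of the Theorem

### A) *Homomorphisms: assertion (4)*

Assume (ii), and let $\varphi$ preserve heights. After a change of sign and the replacement of $F$ by a conjugate field, Section 2 gives $\varphi=\mathrm{id}+\chi$ with $\chi:V_F\to W$.

If $\chi(x)\ne0$, then $\ell_u\chi(x)\ne0$ on a nonempty open set of finite places $u$ of $\mathbb Q^{\rm cm}$. The image of this set in $Y_{F^+}$ is open. By Proposition 3.2, the fields $F$ and $F^{\rm cm}$ have equally many places over each point of the image. This contradicts (ii), so $\chi=0$.

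Conversely, suppose that (ii) fails. Then there is a nonempty compact open set $O$ of places of $F^+$, all over one prime $p$, above each of which $F$ and $F^{\rm cm}$ have equally many places.

*Case 1: $O$ meets $S_F$.* Since $S_F$ is open, we can choose a nonempty compact open set $B\subset O\cap S_F$. It is admissible. The map $s_B$ is not the identity, but $\ell_ws_B=\ell_w$ on $V_F$ for every $w\nmid p$. The archimedean places show that it is not the negative of an embedding. Nor is it an embedding, because the separating place in Fact 1.1, 3) can be chosen away from $p$.

*Case 2: $O$ does not meet $S_F$.* Each $t\in O$ then has a unique extension to $F$. Choose an imaginary quadratic field in which $p$ splits. For a place $u\mid p$ of $\mathbb Q^{\rm cm}$, put $\epsilon(u)=\pm1$ according to its restriction to that field, so that $\epsilon(\bar u)=-\epsilon(u)$. By Fact 1.2, define $\chi(x)\in W$ by
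$$\ell_u\chi(x)=\epsilon(u)\,\ell_t(A_{F^+}x)\quad\text{for }u\mid t,\ t\in O,$$
and $\ell_u\chi(x)=0$ elsewhere.

By (1.1), the integrand of $\|x+\chi(x)\|$ over $O$ is $(1+\epsilon(u))\,|\ell_t(A_{F^+}x)|$. The term containing $\epsilon$ integrates to zero. So $\varphi=\mathrm{id}+\chi$ preserves heights. It is not of the form $\pm\sigma$, since some of the forms $\ell_w\varphi$ vanish identically.

It remains to check (ii) for $\overline{\mathbb Q}$. Given $p$, weak approximation provides a cubic field $K$ with exactly one real place in which $p$ splits completely. Then $K^{\rm cm}=\mathbb Q$. By Fact 3.1 applied to $K$, every place of $\mathbb Q^{\rm cm}$ over $p$ has at least three extensions to $\overline{\mathbb Q}$. This proves (4).

### B) *Isometries: assertions (2) and (3)*

The maps listed in (2) are isometries by Proposition 3.3. Conversely, by Lemma 1.3, a surjective isometry of either kind in (2) is a translate of an additive one. The latter extends to a linear isometry $\varphi$ of $V_F$ onto $V_{F'}$.

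After a change of sign, $\varphi$ is normalized. Proposition 2.1 then shows that $\varphi^{-1}$ is normalized and that $\varphi(W_F)=W_{F'}$.

*Suppose that $F$ is not CM.* The embedding $\sigma$ of Proposition 2.3 is unique. The group $\mathrm{Gal}(\overline{\mathbb Q}|F')$ fixes $\varphi$ and preserves $W$, so it fixes $\sigma$. Thus $\sigma(F)\subset F'$.

If $F'$ were CM, then $F$ would be totally real, and we would have $W_F=0\ne W_{F'}$. So $F'$ is not CM, and $\varphi^{-1}$ likewise gives an embedding $\sigma':F'\to F$. The maps $\sigma'\sigma-\mathrm{id}$ and $\sigma\sigma'-\mathrm{id}$ take values in $W$. They vanish by the uniqueness in Proposition 2.3, applied to the identity maps.

Hence $\iota=\sigma$ is a field isomorphism. By Proposition 3.3, (2), we have $\iota^{-1}\varphi=s_B$ for an admissible $B$.

*Suppose that $F$ is CM.* Then $F'$ is CM, by the preceding case applied to $\varphi^{-1}$. Proposition 2.3 gives an embedding $\sigma$ with
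$$\varphi x+\overline{\varphi x}=\sigma(x+\bar x)\qquad(x\in V_F).$$
Comparing images yields $V_{F'^+}=V_{\sigma(F^+)}$, so $F'^+=\sigma(F^+)$. Replace $F$ by $\sigma(F)$. Then $F^+=F'^+$, and for every finite $w\in Y$,
$$\ell_w\varphi+\ell_{w\rho_0}\varphi=\ell_w+\ell_{w\rho_0}\quad\text{on }V_F.$$
If $w$ and $w\rho_0$ differ on $F$, Fact 1.1, 2) shows that they differ on $F'$. Thus $S_F\subset S_{F'}$. The same argument for $\varphi^{-1}$ gives equality. This proves the necessity in (3).

If $F$ is a number field, then $F$ and $F'$ are quadratic extensions of $F^+$ with the same split primes. By Chebotarev's theorem, $F=F'$. Now $\varphi=s_B$ by Proposition 3.3, (2). This completes (2).

For the sufficiency in (3), consider the double covering of $S_F$ by the places of the CM field $F$. It has continuous sections over small compact open sets. Since $S_F$ is a countable disjoint union of such sets, it has a global continuous section.

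By Fact 1.2, such a section identifies $W_F$ with the locally constant, compactly supported functions $f$ on $S_F$ which take values in $\mathbb Q\log p$ over $p$. Extend these functions by zero. In the decomposition $V_F=V_{F^+}\oplus W_F$, the norm is
$$\|(y,f)\|=\int_{Y_{F^+}}\max\big(|\ell_t(y)|,|f(t)|\big)\,d\lambda(t),$$
because $|a+b|+|a-b|=2\max(|a|,|b|)$. Hence the normed space $V_F$ depends only on the pair $(F^+,S_F)$.

For an example with $F\not\cong F'$, let $E$ be generated by the square roots of the positive integers having an even number of prime factors, counted with multiplicity. Put
$$F=E(\sqrt{-1}),\qquad F'=E(\sqrt{-2}).$$
These integers represent every square class of every $\mathbb Q_p$, since the parity can be corrected by a prime which is a square in $\mathbb Q_p$. So for every $p$, each of $F$ and $F'$ contains an imaginary quadratic field in which $p$ splits. Therefore $S_F=S_{F'}$ is the set of all finite places of $E$.

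The fields $F$ and $F'$ are Galois over $\mathbb Q$, and they are distinct because $\sqrt2\notin E$. So they are not isomorphic. This proves (3).

### C) *The field $\overline{\mathbb Q}$: assertion (1)*

The statement on isometries follows from Lemma 1.3 and assertion (4). Uniqueness follows from Fact 1.1, 3).

Let $\Phi$ be an endomorphism of $\overline{\mathbb Q}^\times$ preserving the Mahler measure $M$, where $\log M(\alpha)=[\mathbb Q(\alpha):\mathbb Q]\,h(\alpha)$. Let $\varphi$ be the induced endomorphism of $V$.

*Step 1: $\varphi=\pm\sigma$ for some $\sigma\in G$.*

Let $\delta(x)$ be the size of the $G$-orbit of $x\in V$. For sufficiently divisible $n$, the degree of $\alpha^n$ is $\delta([\alpha])$. Hence
$$\delta(\varphi x)\,\|\varphi x\|=\delta(x)\,\|x\|.\tag{4.1}$$
In particular, $\varphi$ is injective.

Let $U\ne0$ be a finite dimensional subspace of $V$. Its pointwise stabilizer has finite index in $G$, so $\delta$ is constant outside finitely many proper subspaces of $U$. The same holds for $\delta\circ\varphi$. By (4.1) and continuity, $\|\varphi x\|/\|x\|$ is constant on $U\setminus\{0\}$.

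Since $U$ was arbitrary, $\varphi$ is a similarity. By Proposition 2.1 and assertion (4), $\varphi=r\sigma$ with $r\in\mathbb Q^\times$. Such a map preserves $\delta$, so (4.1) gives $r=\pm1$.

Galois conjugation and inversion preserve $M$. We may therefore assume that
$$\Phi(\alpha)=\varepsilon(\alpha)\,\alpha$$
for a homomorphism $\varepsilon:\overline{\mathbb Q}^\times\to\mu$. Then $\Phi$ preserves the degree of every $\alpha\notin\mu$. We must show that $\varepsilon=1$.

*Step 2: $\varepsilon(K^\times)\subset\mu(K)$ for every number field $K$.*

Call $\alpha\in K^\times$ *generic* if $[\alpha]$ is nonzero and lies in no $V_E$ with $E\subsetneq K$. This excludes finitely many proper subspaces of $V_K$, so generic elements exist.

Every positive power of a generic $\alpha$ generates $K$. Hence $\mathbb Q(\Phi\alpha)\supset K$. The degrees are equal, so $\varepsilon(\alpha)\in K$.

For arbitrary $\beta\in K^\times$, the element $\alpha^m\beta$ is generic for all but finitely many $m$. Therefore $\varepsilon(\beta)\in K$ as well.

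*Step 3: $\varepsilon=1$.*

Let $\gamma\in K^\times$ and $n=\#\mu(K)$. Choose a prime $\mathfrak p$ of $K$, over some $p>n[K:\mathbb Q]+1$, at which $\gamma$ is a unit.

Let $\alpha\in K^\times$ have order one at $\mathfrak p$, and put $L=K(\beta)$ with $\beta^n=\alpha$. Then $L|K$ has degree $n$ and is totally ramified at $\mathfrak p$. Since $p-1>[L:\mathbb Q]$, the order of $\mu(L)$ is prime to $p$. Thus the subextension $K(\mu(L))|K$ is both unramified and totally ramified at $\mathfrak p$, and so $\mu(L)=\mu(K)$.

Step 2, applied to $L$, gives $\varepsilon(\alpha)=\varepsilon(\beta)^n=1$. The same argument applies to $\gamma\alpha$, which also has order one at $\mathfrak p$. Hence $\varepsilon(\gamma)=1$.

This proves (1) and completes the proof of the Theorem. ∎
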